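\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\M}{\mathfrak M}
\newcommand{\A}{\mathfrak A}
\newcommand{\K}{\mathfrak K}
\newcommand{\LL}{\mathfrak L}
\newcommand{\PP}{\mathfrak P}

\begin{document}

\title[A converse to the Feferman-Vaught theorem]{A Converse to the Feferman-Vaught Theorem for Weak Powers with Equicardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Feferman-Vaught method, decidability, infinite alphabet, Skolem arithmetic, equicardinality}

\begin{abstract}
By the Feferman-Vaught theorem, finitely supported words over a decidable structure, with pointwise relations and equicardinality of sets of positions, have a decidable theory. We determine all decidable expansions of this structure by finitely many arbitrary relations, when the alphabet is finite or definably well-ordered. Each of them is again a Feferman-Vaught product: the positions split into a finite core and cells of bounded size, and distinct cells interact only through counting. Every other expansion is hereditarily undecidable. The same holds for data languages over an $\omega$-categorical alphabet, and we characterize these products over every alphabet. In particular we classify the decidable expansions of Skolem arithmetic with the relation ``to have the same number of prime divisors'', and those of Boolean algebra with Presburger arithmetic.
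\end{abstract}

\maketitle

\section*{Introduction}

The composition method is a major source of decidable theories for words over an infinite alphabet. Mostowski \cite{Mos52} and Feferman and Vaught \cite{FV59} reduce the theory of a weak power to the theories of the alphabet and of an index structure. There are two classical ways to enrich the index structure, and they cannot be combined. One is the order of positions, which leads to automata \cite{Bes08}. The other is equicardinality of finite sets. The latter theory is decidable \cite[Theorem 8.2]{FV59}, and is used in verification under the name of Boolean algebra with Presburger arithmetic \cite{KNR06}. Over the alphabet $(\omega;+)$ it yields the decidability of Skolem arithmetic with the relation ``$x$ and $y$ have the same number of prime divisors''.

These formalisms never compare the letters at two different positions. B\`es \cite{Bes08} allows such comparisons inside a syntactic fragment, for both index structures, and asks for more natural extensions of the Feferman-Vaught formalism. Many particular extensions have been examined; see \cite{Mau97,BR98} for Skolem arithmetic and \cite{BDMSS11} for data words. Behind these works lies a general question: is there any decidable expansion of a weak power which the composition method does not already explain?

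We answer this question for the index structure with equicardinality. Consider arbitrary relations between words over a well-ordered alphabet. We assume no symmetry and no form of definition for them. We prove that if adding them leaves the theory decidable, then the positions can be partitioned into a finite \emph{core} and \emph{cells} of bounded size, and the possible contents of the cells can be coloured with finitely many colours, so that the relations depend only on the letters in the core and on the number of cells of each colour. Conversely, the Feferman-Vaught reduction applies to every such \emph{cellular product}. This gives an exact criterion for decidability.

Earlier general results concern relations of a special form. For the ordered index structure, \cite{Bes13} treats relations which depend only on cardinalities, and \cite{BKSZ20} treats languages with a neutral letter. Seese \cite{See91} and Courcelle and Oum \cite{CO07} derive a decomposition from decidability for graphs. The closest work is in model theory. Cellular structures go back to Schmerl \cite{Sch90}, and their relation to mutual algebraicity and to monadic expansions is studied by Laskowski, Terry and Braunfeld \cite{Las13,LT20,BL22a,BL22b}. In our setting those papers concern relations between a fixed number of \emph{positions}. What is new here is the passage to relations between \emph{words}, which involve unboundedly many positions and infinitely many letters. As far as we know, the result is new even for two letters.

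In Section \ref{sec:cell} we define cellular products, prove the composition theorem for them, and state the main theorems. Section \ref{sec:pos} deals with relations between positions. Its main statement is a variant of known results on mutual algebraicity, and we give a direct proof. Section \ref{sec:bounded} deals with words with at most $r$ non-blank letters, and contains the arguments needed for infinite alphabets. In Section \ref{sec:all} we let $r$ grow. We find canonical cells which are defined by a single formula having $r$ as a parameter. If these cells did not stabilize, one could define long linear orders, and then arithmetic on them. Section \ref{sec:appl} gives applications.

\section{Definitions and notations}

We fix a structure $\M=(\Sigma;P_0,\dots)$ in a finite relational language, where $|\Sigma|\ge2$ and $P_0=\{0\}$ singles out a \emph{blank} letter. The elements of $\omega$ are called \emph{positions}. Their natural order is not part of the language.

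A \emph{word} is a map $u:\omega\to\Sigma$ whose support $\{x\mid u(x)\ne0\}$ is finite. Its \emph{size} $|u|$ is the cardinality of its support. We say that $u$ is \emph{supported in} $X$ (respectively \emph{avoids} $X$) if its support is contained in $X$ (respectively disjoint from $X$). The word $u|_X$ agrees with $u$ on $X$ and is blank elsewhere. If $u$ and $v$ have disjoint supports, then $u+v$ denotes their superposition. An $n$-tuple of words is a word over $\Sigma^n$ with blank $(0,\dots,0)$, and we also call it a word.

\begin{defi}
The structure $\M^\sim$ has three sorts: positions, finite sets of positions, and words. Its relations are $x\in X$, the equicardinality relation $X\sim Y$, and the pointwise relations $P(u_1(x),\dots,u_n(x))$, where $P$ is equality or a relation of $\M$. An \emph{expansion} of $\M^\sim$ is obtained by adding finitely many relations.
\end{defi}

Thus $\M^\sim$ is a many-sorted version of the generalized weak power of $\M$ with respect to finite sets with equicardinality. For a finite set $b$ of positions, $\M^b$ denotes the structure formed by the positions in $b$ and the words supported in $b$, with the pointwise relations.

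A finite set is coded by any word having it as support, and a position by any word of size one. Hence we may regard every relation as a relation between words. \emph{Definable} means first-order definable with parameters. Formulas can refer to natural numbers, which are represented by sets modulo $\sim$. We write $FO(\A)$ for the theory of $\A$. It is \emph{hereditarily undecidable} if all its deductively closed subsets are undecidable.

\section{Definition and properties of cellular products}\label{sec:cell}

\begin{defi}
A \emph{cellular product} $\PP$ is given by:
\begin{enumerate}[$\bullet$]
\item a finite set $C$ of positions (the \emph{core}), and an equivalence relation $E$ on $\omega\setminus C$ whose classes (the \emph{cells}) have bounded size;
\item for every cell $b$, an expansion $\LL_b$ of $\M^b$ by relations between words, in a finite \emph{local language} which does not depend on $b$;
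\item an expansion $\K$ of the disjoint union of $\M^C$ and $(\omega;+)$ by finitely many relations between words and numbers.
\end{enumerate}
The structure $\PP$ is the expansion of $\M^\sim$ by $E$, by the relations ``$x$ lies in a cell $b$ such that $\LL_b\models P(u|_b)$'' for the added local symbols $P$, and by the relations $G(u|_C,|X_1|,\dots,|X_l|)$ for the added symbols $G$ of $\K$.

The \emph{spectrum} of $\PP$ maps each local sentence $\sigma$ to the number $N(\sigma)\in\omega\cup\{\infty\}$ of cells $b$ such that $\LL_b\models\sigma$.

An expansion $\A$ of $\M^\sim$ is \emph{presented by} $\PP$ if the relations of $\A$ are definable in $\PP$ without parameters, and those of $\PP$ are definable in $\A$.
\end{defi}

\begin{exa}
Let $\M=(\omega;+)$, and identify a word with the integer whose prime exponents it lists. Take the core $\{2\}$ and the cells $\{3,5\},\{7,11\},\dots$. A suitable cellular product defines the set of integers in which the exponent of $2$ is the number of cells whose two primes have the same non-zero exponent. The local structures need not be isomorphic. For instance, the $n$-th cell may have a predicate for the exponent $n$.
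\end{exa}

If $\theta(u)$ is a local formula which fails on the blank word, we write $\#\theta(u)$ for the number of cells $b$ such that $\LL_b\models\theta(u|_b)$. The next proposition is the argument of \cite{FV59}, adapted to the presence of a core.

\begin{prop}\label{prop:fv}
In a cellular product, every formula $\varphi(u)$ is equivalent to a condition
\[\K\models\Phi(u|_C,\#\theta_1(u),\dots,\#\theta_l(u)),\]
which can be computed from $\varphi$ with the spectrum as an oracle. The theory $FO(\PP)$ is Turing equivalent to the join of $FO(\K)$ and the spectrum.
\end{prop}

\begin{proof}
Code all variables by words. Atomic formulas have the required form, since $|u|$ is the size of $u|_C$ plus a linear combination of counts. Boolean operations are immediate.

Consider $\exists v\,\varphi(u,v)$. We may assume that $\theta_1,\dots,\theta_l$ partition the non-blank values of $(u,v)$ on a cell. Let $\theta_0$ say that $(u,v)$ is blank. For $a$ supported in $b$, put $J_b(a)=\{j\le l\mid\LL_b\models\exists v\,\theta_j(a,v)\}$. Let $m_J\in\omega\cup\{\infty\}$ be the number of cells such that $J_b(u|_b)=J$. For blank $u$ it is a value of the spectrum. In general it differs from this value by a difference of two counts, taken over the cells where $u$ is not blank.

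As $v$ varies, $v|_C$ is arbitrary. Independently, $(\#\theta_j(u,v))_{j\ge1}$ ranges over the vectors $(\sum_Jk_{J,j})_{j\ge1}$, where the $k_{J,j}$ are natural numbers, $k_{J,j}=0$ for $j\notin J$, and $\sum_{j\ge1}k_{J,j}\le m_J$, with equality when $0\notin J$. This can be expressed in $\K$.

Conversely, $\K$ is interpretable in $\PP$. The statements ``$N(\sigma)$ is finite'' and ``$N(\sigma)=n$'' are sentences of $\PP$, so $FO(\PP)$ computes the spectrum.
\end{proof}

We now introduce the two properties which characterize cellular products. An \emph{array} is an infinite sequence of words of bounded size with pairwise disjoint supports. Given a relation $\varphi(a,c)$ and a finite set $D$ of positions, the \emph{trace} of $a$ on $D$ is the set of words $c$ supported in $D$ which satisfy $\varphi(a,c)$.

\begin{defi}
An expansion $\A$ of $\M^\sim$ is
\begin{enumerate}[$\bullet$]
\item \emph{order-free} if for every formula $\varphi(x,y,\bar w)$ there is a bound, independent of $\bar w$, on the size of the finite sets of positions which $\varphi(\cdot,\cdot,\bar w)$ orders linearly;
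\item \emph{pointer-free} if for every definable relation and every finite set $D$, the members of any array have only finitely many traces on $D$.
\end{enumerate}
\end{defi}

\begin{prop}\label{prop:easy}
Cellular products are order-free and pointer-free.
\end{prop}

\begin{proof}
Write $\varphi(x,y,\bar w)$ as in Proposition \ref{prop:fv}. To a position in a cell, associate the truth values of the $\theta_j$ on this cell in three situations: the position is used as $x$, it is used as $y$, or it is not used. Unused variables are taken blank. If $x$ and $y$ lie in distinct cells and have the same truth values, then $\varphi(x,y,\bar w)$ is equivalent to $\varphi(y,x,\bar w)$. This bounds the length of linear orders.

All but finitely many members of an array avoid the core and the cells which meet $D$ or the supports of the parameters. The trace of such a member depends only on its contribution to the counts, which is bounded.
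\end{proof}

Our first theorem is the converse. It holds for every alphabet.

\begin{thm}\label{thm:structure}
An expansion $\A$ of $\M^\sim$ is presented by a cellular product if and only if it is order-free and pointer-free. In this case the product can be chosen so that its theory is Turing equivalent to $FO(\A)$.
\end{thm}

We say that $\A$ has \emph{choice of letters} if one can select an element of each non-empty definable set of words supported in a common singleton, in such a way that the element depends only on the set and, for each defining formula, is a definable function of the parameters. This holds for \emph{every} expansion when $\M$ has a definable well-order. It also holds when $\M$ is the real field and $\A$ defines only semi-algebraic sets of letters at each position.

\begin{thm}\label{thm:main}
Let $\A$ be an expansion of $\M^\sim$, and assume one of the following:
\begin{enumerate}[\em(a)]
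\item $\Sigma$ is finite, or $\A$ has choice of letters;
\item $\M$ is countable and $\omega$-categorical, and the added relations are invariant under the automorphisms of $\M$, applied to all letters simultaneously;
\item the added relations are invariant under permutations of the positions.
\end{enumerate}
Then $\A$ is presented by a cellular product, or $FO(\A)$ is hereditarily undecidable. Moreover $FO(\A)$ is decidable if and only if $\A$ is presented by a cellular product for which $FO(\K)$ is decidable and the spectrum is computable.
\end{thm}

Case (b) is the usual setting of data languages, for instance over $(\Sigma;=)$ or $(\mathbb Q;<)$. Some hypothesis is needed, as the next example shows.

\begin{exa}\label{exa:pointer}
Let $\M=(\omega;P_0)$, and add the relation $u(0)=x$ between a word and a position. Representing $u$ by the word $u|_{\omega\setminus\{0\}}$ and the position $u(0)$ interprets this expansion in $\M^\sim$ with one position named. Hence it is decidable. It is not pointer-free, since distinct positions have distinct traces on $\{0\}$.
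\end{exa}

Both theorems are proved at the end of Section \ref{sec:all}.

\section{Relations between positions}\label{sec:pos}

We begin with a form of the classical fact that order and equicardinality are incompatible (compare \cite{Bes13}).

\begin{prop}\label{prop:undec}
If $\A$ is not order-free, then $FO(\A)$ is hereditarily undecidable.
\end{prop}

\begin{proof}
A single formula defines, with parameters, linear orders of every finite length. Identify such an order with $[0,2^m)$. We have $x+y=z$ if and only if $y\le z$ and $[0,x)\sim[y,z)$. A graph on $\{0,\dots,m-1\}$ is then defined from the two sets $\{2^i\mid i<m\}$ and $\{2^i+2^j\mid ij\text{ is an edge}\}$. So fixed formulas define all finite graphs as the parameters vary.

Let $T\subseteq FO(\A)$ be deductively closed. Consider the sentences $\sigma$ such that $T$ contains ``every graph defined by these formulas satisfies $\sigma$''. They include all sentences true in all graphs, and no sentence false in some finite graph. By Lavrov's theorem (see \cite{ELTT65}), these two sets of sentences are recursively inseparable. Hence $T$ is undecidable.
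\end{proof}

\emph{From now until the end of Section \ref{sec:all}, $\A$ is order-free.} This is a property of $FO(\A)$. In order to use compactness, we work in this section in an arbitrary model of $FO(\A)$. In such a model every finite set of positions is an element of the second sort, and the $\sim$-classes, which we call \emph{numbers}, are linearly ordered.

\begin{lem}\label{lem:values}
If a formula defines a partial map $F$ from $k$-tuples of positions to numbers, then the number of values of $F$ is bounded independently of the parameters.
\end{lem}

\begin{proof}
For $k=1$, positions with distinct values are linearly ordered by $F(x)<F(y)$. For $k>1$, by induction each map $F(x,\cdot)$ has at most $h$ values, for some fixed $h$. For each $t\le h$, apply the case $k=1$ to the map which sends $x$ to the $t$-th least value of $F(x,\cdot)$.
\end{proof}

\begin{lem}\label{lem:basic}
Let $\varphi(x,y,\bar w)$ be a formula and let $d\in\omega$. There exists $h$ such that for all $\bar w$:
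\begin{enumerate}[\em(1)]
\item if $\varphi$ defines a graph of degree at most $d$, then its components have at most $h$ elements;
\item there are no $x_1,\dots,x_h$ such that the sets $\varphi(x_i,\cdot,\bar w)$ are pairwise disjoint and have at least $h$ elements each.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A large component contains a long induced path $X$, say with endpoint $e$. It is linearly ordered by ``every connected subset of $X$ which contains $e$ and $y$ contains $x$''.

(2) Otherwise choose a finite set $Y$ which meets the $i$-th set in exactly $i$ elements. The map $x\mapsto|Y\cap\varphi(x,\cdot,\bar w)|$ has at least $h$ values, which contradicts Lemma \ref{lem:values} for large $h$.
\end{proof}

A relation between positions is \emph{$d$-sparse} if each position occurs in at most $d$ of its tuples. It is \emph{sparse} if it is $d$-sparse for some $d$. These are the mutually algebraic relations of \cite{Las13}. Unary relations and equality are sparse.

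\begin{lem}\label{lem:cluster}
Let $\psi(\bar x,\bar z)$ be a definable relation between positions, and consider those relations $\psi(\cdot,\bar z)$ which are $d$-sparse. There exist $L\in\omega$ and finitely many of them, called centres, such that each of them differs from some centre in at most $L$ tuples.
\end{lem}

\begin{proof}
Let $\bar x=(x_1,\dots,x_k)$. Given finite sets $Y_1,\dots,Y_k$, let $e(\bar z)$ be the number of first coordinates of tuples in $\psi(\cdot,\bar z)\cap(Y_1\times\dots\times Y_k)$. By Lemma \ref{lem:values}, $e$ has at most $h$ values, where $h$ does not depend on the $Y_l$. It suffices to show that, for large $L$, our family has no members $\psi_0,\dots,\psi_h$ which pairwise differ in more than $L$ tuples.

Assume that it does. Number the pairs of indices from $1$ to $s$. For the $t$-th pair $\{i,j\}$ we may assume that $\psi_i\setminus\psi_j$ has more than $L/2$ tuples. We choose in it a set $T_t$ of $M_t=5^{s-t}$ tuples. The union $U$ of the $\psi_i$ is $(h+1)d$-sparse. So for large $L$ the choices can be made greedily in such a way that no tuple of $U$ meets two of the chosen tuples.

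Let $T$ be a set of chosen tuples, and let $Y_l$ be the set of their $l$-th coordinates. Then $U\cap(Y_1\times\dots\times Y_k)=T$, and the value of $e$ for $\psi_i$ is $|T\cap\psi_i|$.

Start with $T=\varnothing$. For $t=1,\dots,s$, add $T_t$ to $T$ if the two values of the $t$-th pair currently differ by less than $M_t/2$. After this step they differ by at least $M_t/2$, and later steps change the difference by less than $M_t/4$. In the end $e$ has $h+1$ distinct values, a contradiction.
\end{proof}

The next proposition says that the structure induced on the positions is mutually algebraic. Compare the characterizations of this property in \cite{Las13,BL22b}.

\begin{prop}\label{prop:ma}
Every relation between positions which is definable from $\bar w$ is a Boolean combination of sparse relations, applied to some of its variables, which are definable from $\bar w$ and positions.
\end{prop}

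\begin{proof}
We prove this for relations $\varphi(\bar x_1,\dots,\bar x_n)\subseteq P_1\times\dots\times P_n$, where the $P_j$ are sparse and definable from $\bar w$. The general case is obtained by taking for each $P_j$ the set of all positions. We use induction on $n$, in all models simultaneously. If $n=1$, then $\varphi$ is sparse. Otherwise write $\bar y$ for $\bar x_n$, and $\bar x$ for the $k$ remaining variables.

The induction hypothesis applies to each $\varphi(\cdot,\bar y)$, also in elementary extensions. By compactness, finitely many Boolean combinations of formulas $\psi(\cdot,\bar z)$, and one sparsity bound, suffice for all $\bar y$. Replace each sparse relation by a centre given by Lemma \ref{lem:cluster}. We obtain $L\in\omega$ and relations $\rho_1,\dots,\rho_m$ of the required form with the following property: for every $\bar y$, some $\rho_t$ agrees with $\varphi(\cdot,\bar y)$ on all tuples which avoid some set of at most $L$ positions. We may assume that $\rho_t\subseteq P_1\times\dots\times P_{n-1}$.

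Let $Q_t$ be the set of $\bar y\in P_n$ for which $t$ is the least such index. It is definable and sparse. So it suffices to treat the symmetric difference $\varphi'$ of $\varphi$ and $\bigvee_t(Q_t(\bar y)\wedge\rho_t(\bar x))$.

For each $\bar y\in P_n$, some set of size at most $L$ meets all tuples of $\varphi'(\cdot,\bar y)$. There are at most $k^L$ inclusion-minimal sets of this kind, as one sees by repeatedly branching on a tuple which is not yet met. Their union $S(\bar y)$ is definable, has bounded size, and meets all tuples of $\varphi'(\cdot,\bar y)$.

For a position $x$, let $T(x)$ be the set of first coordinates of the tuples $\bar y\in P_n$ such that $x\in S(\bar y)$. There exists $M$ such that no position belongs to $T(x)$ for $M$ different values of $x$. Apply Lemma \ref{lem:cluster} to the unary relations $T(x)$, and let $L'$ be the resulting bound. If a centre is within distance $L'$ of $T(x)$ for $M$ values of $x$, then it has at most $ML'$ elements. Hence the sets $T(x)$ have bounded size for $x$ outside some finite set $B$. It follows that the relation
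\[\sigma(x,\bar y):\quad x\notin B\ \wedge\ P_n(\bar y)\ \wedge\ x\in S(\bar y)\]
is sparse.

Now $\varphi'$ is the union of the relations $\varphi'\wedge x\in B$ and $\varphi'\wedge\sigma(x,\bar y)$, where $x$ ranges over the variables of $\bar x$. Suppose that $x$ belongs to $\bar x_j$. In the first relation, $\bar x_j$ takes only finitely many values, and we substitute each of them. In the second, $(\bar x_j,\bar y)$ ranges over the sparse relation $P_j(\bar x_j)\wedge\sigma(x,\bar y)$. In both cases $n-1$ groups of variables remain, and the induction hypothesis applies.
\end{proof}

\begin{cor}\label{cor:split}
For every formula $\varphi(\bar x,\bar y,\bar w)$, where $\bar x,\bar y$ are tuples of positions, there exists $k$ with the following property. For every $\bar w$ there are a partition of the positions into \emph{blocks} of size at most $k$, and a colouring of the tuples $\bar x$ with at most $k$ colours, such that whenever no block meets both $\bar x$ and $\bar y$, the truth of $\varphi(\bar x,\bar y,\bar w)$ depends only on $\bar y$ and the colour of $\bar x$.
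\end{cor}

\begin{proof}
Apply Proposition \ref{prop:ma}. By compactness, finitely many formulas and one sparsity bound suffice for all $\bar w$. Join two positions if they occur in a common tuple of one of the sparse relations, and take the components as blocks. Their size is bounded by Lemma \ref{lem:basic}(1). If no block meets both $\bar x$ and $\bar y$, then every atom which involves variables from both is false. Colour $\bar x$ by the truth values of the atoms which involve only $\bar x$.
\end{proof}

\section{Words of bounded size}\label{sec:bounded}

We return to the structure $\A$ itself. We call a trace \emph{$r$-recurrent} if it is shared by all members of some array of words of size at most $r$. The next lemma is an analogue for words of the bound on arrays in \cite{LT20}.

\begin{lem}\label{lem:rec}
For every definable relation $\varphi(a,c)$ and every $r\ge1$, the number of $r$-recurrent traces on a finite set $D$ is bounded independently of $D$.
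\end{lem}

\begin{proof}
For $r$-tuples $\bar x,\bar y$, let $e(\bar x,\bar y,u,D)$ say that $u|_{\bar x}$ and $u|_{\bar y}$ have the same trace on $D$. Let $k$ be given by Corollary \ref{cor:split} for $e$, and assume that there are $k+1$ recurrent traces. Choose $2rk+1$ words for each of them, supported in pairwise disjoint $r$-tuples, and let $u$ be the sum of all these words.

Select one tuple for each trace. Two of the selected tuples, say $\bar x$ and $\bar x'$, have the same colour. The blocks which meet them contain at most $2rk$ positions. So some tuple $\bar y$ chosen for the same trace as $\bar x$ avoids these blocks. Then $e(\bar x,\bar y,u,D)$ holds and $e(\bar x',\bar y,u,D)$ fails, a contradiction.
\end{proof}

\begin{prop}\label{prop:pf}
Under each of the hypotheses {\em(a), (b), (c)} of Theorem \ref{thm:main}, the order-free structure $\A$ is pointer-free.
\end{prop}

\begin{proof}
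Fix $\varphi(a,c)$, a finite set $D$, and an array $(a_n)$ of words of size at most $r$.

(a) If $\Sigma$ is finite there is nothing to prove. Otherwise, by choosing one letter at a time, we can choose from definable sets of words supported in $D$. Lemma \ref{lem:values} then holds for maps $F$ whose values are such words. Indeed, for $k=1$, choosing one of $F(x),F(y)$ defines a tournament on any set of positions with distinct values, and a large tournament contains a long linear order. In the induction step, repeated choice replaces enumeration in increasing order.

Given a word $u$ and $r$-tuples $\bar x,\bar y$, let $F(\bar x,\bar y)$ be the word chosen in the symmetric difference of the traces of $u|_{\bar x}$ and $u|_{\bar y}$, when it is not empty. This map has at most $h$ values, with $h$ independent of $u$. So the words $u|_{\bar x}$ have at most $2^h$ traces. It remains to take $u=a_0+\dots+a_n$ for arbitrary $n$.

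(b), (c) Assume that there are infinitely many traces. Passing to a subsequence, we may assume that the traces are pairwise distinct, and that the supports $\bar x_n$ of the $a_n$ have the same size and avoid $D$ and the supports of the parameters. Let $\Phi_n$ be the set of pairs $(\bar\alpha,c)$ such that $c$ belongs to the trace of the word which carries the letters $\bar\alpha$ on $\bar x_n$.

In case (c), $\Phi_n$ does not depend on $n$. In case (b), $\Phi_n$ is a relation on $\Sigma$ of fixed arity, invariant under the automorphisms of $\M$ which fix the finitely many letters of the parameters. There are finitely many such relations by the Ryll-Nardzewski theorem, so we may again assume that $\Phi_n$ does not depend on $n$.

Writing the letters of $a_m$ on $\bar x_0,\bar x_1,\dots$ now shows that the trace of $a_m$ is $r$-recurrent, for every $m$. This contradicts Lemma \ref{lem:rec}.
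\end{proof}

\emph{From now until the end of Section \ref{sec:all}, $\A$ is also pointer-free.} By adding dummy arguments we give all added relations the same arity, and ``word'' refers to tuples of this length. Let $R(u)$ be the list of their truth values on $u$. For $r\ge1$ put
\[R_r(u)=\begin{cases}R(u)&\text{if }|u|\le r,\\ \bot&\text{otherwise.}\end{cases}\]

\begin{prop}\label{prop:bounded}
For every $r$ there exist a partition of $\omega$ into blocks of bounded size, a finite union of blocks $A_r$, and a colouring $\tau$, with finitely many colours, of the words of size at most $r$ which avoid $A_r$, such that:
\begin{enumerate}[\em(1)]
\item words of the same colour have the same size, and for each colour and each finite set, some word of this colour avoids the set;
\item if $\tau(a)=\tau(a')$ and $c$ avoids all blocks which meet the supports of $a$ and $a'$, then $R_r(a+c)=R_r(a'+c)$.
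\end{enumerate}
\end{prop}

\begin{proof}
Let $(a_n)$ be an array of words of size at most $r$. We say that it \emph{converges} to a function $p$ if for every finite $D$ and all large enough $n$, we have $R_r(a_n+c)=p(c)$ for all $c$ supported in $D$. Such a function $p$ is called a \emph{limit}. Pointer-freeness, applied to each value of $R_r$, and a diagonal argument show that every such array has a convergent subsequence.

Any finite family of distinct limits is separated by the words supported in some finite $D$, and their restrictions to these words are given by recurrent traces. By Lemma \ref{lem:rec} there are therefore only finitely many limits. Choose words $c_1,\dots,c_m$ which separate them, and a finite set $D_0$ which contains their supports. For $a$ of size at most $r$ avoiding $D_0$, put
\[\tau(a)=(|a|,R_r(a+c_1),\dots,R_r(a+c_m)).\]

For a $2r$-tuple $\bar x$, let $\Psi(\bar x,c)$ say that there exist words $a,a'$ of size at most $r$, supported in $\bar x$ and avoiding $D_0$ and the support of $c$, such that
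\[\tau(a)=\tau(a')\quad\text{and}\quad R_r(a+c)\ne R_r(a'+c).\]
For an $r$-tuple $\bar y$, let $\Psi^*(\bar x,\bar y)$ say that $\Psi(\bar x,c)$ holds for some $c$ supported in $\bar y$. Corollary \ref{cor:split}, applied to $\Psi^*$, gives blocks and a colouring $\gamma$ of the $2r$-tuples.

Call a colour of $\gamma$ or of $\tau$ \emph{rare} if some finite set meets all tuples, respectively the supports of all words, of this colour. Let $A_r$ be a finite union of blocks which contains $D_0$ and such a set for each rare colour. Restrict $\tau$ to the words which avoid $A_r$. Then (1) holds.

Assume that $a,a',c$ violate (2). Then $|c|\le r$. Covering the supports by tuples, we get $\Psi^*(\bar x,\bar y)$, where $\bar x$ avoids $A_r$ and no block meets both $\bar x$ and $\bar y$. The colour $\gamma(\bar x)$ is not rare. So there are pairwise disjoint tuples $\bar x_0,\bar x_1,\dots$ of this colour which avoid the blocks of $\bar y$, and they all satisfy $\Psi^*(\bar x_n,\bar y)$.

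Thus, for the relation $\Psi$, each $\bar x_n$ has a non-empty trace on $\bar y$. By pointer-freeness, a single word $c'$ satisfies $\Psi(\bar x_n,c')$ for infinitely many $n$. The corresponding witnesses form two arrays $(a_n)$ and $(a'_n)$. Along a subsequence they converge, say to $p$ and $p'$. We have $p(c_i)=p'(c_i)$ for all $i$, but $p(c')\ne p'(c')$. This contradicts the choice of the $c_i$.
\end{proof}

\section{Words of arbitrary size}\label{sec:all}

The blocks, the set $A_r$ and the colouring of Proposition \ref{prop:bounded} depend on $r$, and so do all the bounds. We shall replace them by objects which are defined uniformly in $r$, and then use the following principle.

\begin{lem}\label{lem:chain}
Let $B_1,B_2,\dots$ be finite sets of positions such that $x\in B_r$ is a definable relation between $x$ and $r$. Then $\bigcup_rB_r$ is finite.
\end{lem}

\begin{proof}
The map $x\mapsto\min\{r\mid x\in B_r\}$ has finitely many values by Lemma \ref{lem:values}.
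\end{proof}

\subsection{Free sets}

\begin{defi}
A finite set $X$ of positions is \emph{$r$-free} if for every word $a$ supported in $X$ and every finite $D\supseteq X$, there exists a word $a'$ avoiding $D$ such that $|a'|=|a|$ and $R_r(a+c)=R_r(a'+c)$ for all $c$ supported in $D\setminus X$.
\end{defi}

This is a relation between $X$ and $r$ which is definable without parameters. Since $a+c$ and $a'+c$ have the same size, every $(r+1)$-free set is $r$-free. The condition is trivial for words $a$ of size greater than $r$.

Fix $r$ and the data of Proposition \ref{prop:bounded}. For colours $t_1,\dots,t_k$ put
\[R_r(c;t_1,\dots,t_k)=R_r(c+a_1+\dots+a_k),\]
where $\tau(a_i)=t_i$ and no block meets the supports of two of the words $c,a_1,\dots,a_k$. The value does not depend on the choice of the $a_i$. Indeed, we can pass from any two choices to a third one, located in new blocks, by replacing one word at a time. The value is also symmetric in the $t_i$.

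\begin{lem}\label{lem:move}
Let $X$ be $r$-free, and let $a$ be supported in $X$ with $|a|\le r$. There is a colour $t$ of words of size $|a|$ such that
\[R_r(a+c;\bar s)=R_r(c;\bar s,t)\]
for every $c$ avoiding $X$ and every list $\bar s$ of colours.
\end{lem}

We denote this property by $a\to_Xt$.

\begin{proof}
Let $D_0\subseteq D_1\subseteq\cdots$ be finite unions of blocks which contain $X\cup A_r$ and exhaust $\omega$. Freeness gives a word $a'_n$ for each $D_n$, and infinitely many of these words have the same colour $t$. Given $c$, take such an $n$ for which $c$ is supported in $D_n$. Then $R_r(a+c)=R_r(a'_n+c)=R_r(c;t)$. For non-empty $\bar s$, apply this equality after adding to $c$ words of colours $\bar s$ located in new blocks.
\end{proof}

\begin{lem}\label{lem:lattice}
Every block outside $A_r$ is $r$-free. The union and the intersection of two $r$-free sets are $r$-free.
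\end{lem}

\begin{proof}
To show that a set $Z$ is $r$-free, it suffices to find, for each $a$ supported in $Z$ with $|a|\le r$, a list $\bar t$ of colours of total size $|a|$ such that $R_r(a+c)=R_r(c;\bar t)$ for all $c$ avoiding $Z$. For a block outside $A_r$ we take $\tau(a)$.

Let $X$ and $Y$ be $r$-free. For $X\cup Y$, write $a=a_1+a_2$ with $a_1$ supported in $X$ and $a_2$ in $Y\setminus X$. If $a_1\to_Xt_1$ and $a_2\to_Yt_2$, then
\[R_r(a+c)=R_r(a_2+c;t_1)=R_r(c;t_1,t_2).\]

For $X\cap Y$, let $a\to_Xt$, and let $c$ avoid $X\cap Y$. If $|a|+|c|>r$, then $R_r(a+c)=\bot=R_r(c;t)$. Otherwise write $c=c_X+c_Y+c_0$, where $c_X$ is supported in $X\setminus Y$, $c_Y$ is supported in $Y\setminus X$, and $c_0$ avoids $X\cup Y$. Let $c_X\to_Xs$ and $a+c_Y\to_Ys'$. Five applications of Lemma \ref{lem:move} give
\begin{align*}
R_r(a+c)&=R_r(c_X+c_0;s')=R_r(c_0;s',s)=R_r(a+c_Y+c_0;s)\\
&=R_r(c_Y+c_0;s,t)=R_r(c;t).\qedhere
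\end{align*}
\end{proof}

\subsection{The cells and their colours}

\begin{prop}\label{prop:cells}
There exist a finite set $C'$ and a partition of $\omega\setminus C'$ into cells of bounded size, both definable without parameters, such that every cell is $r$-free for every $r$.
\end{prop}

\begin{proof}
If $x$ belongs to some $r$-free set, then by Lemma \ref{lem:lattice} there is a least such set $F_r(x)$. It increases with $r$ as long as it exists. For $x\notin A_r$ it exists and lies in the block of $x$.

Let $h$ be given by Lemma \ref{lem:basic}(2) for the formula $y\in F_r(x)$, with $r$ as a parameter. Thus $h$ does not depend on $r$. Let $B_r$ be the set of positions which belong to no $r$-free set of size less than $h$. If $B_r$ were infinite, it would contain $h$ positions in distinct blocks outside $A_r$, and their sets $F_r(x)$ would contradict the choice of $h$. So each $B_r$ is finite, and $B=\bigcup_rB_r$ is finite by Lemma \ref{lem:chain}.

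For $x\notin B$, the sets $F_r(x)$ have fewer than $h$ elements. Hence they are eventually equal to a set $F(x)$, which is $r$-free for every $r$. By Lemma \ref{lem:values}, the least $r$ such that $F_r(x)=F(x)$ takes finitely many values. So there is $r_0$ such that $F(x)=F_{r_0}(x)$ for all $x\notin B$.

Join each $x\notin B$ to the elements of $F(x)$. All but finitely many edges of this graph lie inside the blocks associated with $r_0$, so its components have bounded size. Let $C'$ be the union of the components which meet $B$, and take the other components as cells. Each cell is a union of sets $F(x)$, and Lemma \ref{lem:lattice} applies. The set $B$ and the graph are definable without parameters.
\end{proof}

A \emph{content} is a non-blank word supported in a cell. For contents $a,a'$ of cells $b,b'$, we write $a\approx_ra'$ if $|a|=|a'|$ and $R_r(a+c)=R_r(a'+c)$ for all $c$ avoiding $b\cup b'$. This is definable uniformly in $r$, and $\approx_{r+1}$ implies $\approx_r$.

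\begin{lem}
The relation $\approx_r$ is an equivalence relation with finitely many classes.
\end{lem}

\begin{proof}
For transitivity, let $a\approx_ra'\approx_ra''$ be contents of $b,b',b''$, and let $c$ avoid $b\cup b''$. If $c$ avoids $b'$, then $R_r(a+c)=R_r(a''+c)$ at once. Otherwise $b'$ is distinct from $b$ and $b''$. Since $b'$ is $r$-free, we can replace $c|_{b'}$ by a word which avoids the three cells and the support of $c$, without changing $R_r(a+c)$ or $R_r(a''+c)$. This brings us back to the first case.

If $a\to_bt$ and $a'\to_{b'}t$, then $a\approx_ra'$. Contents of the same size greater than $r$ are equivalent, and the sizes of contents are bounded. So there are finitely many classes.
\end{proof}

\begin{prop}\label{prop:final}
There exist a finite set $C$, which is the union of $C'$ and some cells, and an equivalence relation $\approx$ on the contents of the remaining cells, both definable without parameters, with the following properties. The relation $\approx$ has finitely many classes $\Theta_1,\dots,\Theta_l$, and each of them occurs in infinitely many cells. The value $R(u)$ depends only on $u|_C$ and on the numbers $\#\Theta_1(u),\dots,\#\Theta_l(u)$.
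\end{prop}

\begin{proof}
Call a class of $\approx_r$ \emph{frequent} if it occurs in infinitely many cells. Consider the formula ``$x$ and $y$ lie in cells on which $u$ has $\approx_r$-equivalent contents'', with parameters $u$ and $r$. Let $h$ be given for it by Lemma \ref{lem:basic}(2). If there were $h$ frequent classes, then a word $u$ with $h$ cells of each class would contradict the choice of $h$. So for every $r$ there are fewer than $h$ frequent classes.

Let $B'_r$ be the union of the cells which have some content whose $\approx_r$-class is not frequent. It is finite, because $\approx_r$ has finitely many classes. By Lemma \ref{lem:chain}, the set $C=C'\cup\bigcup_rB'_r$ is finite.

On the contents of the cells outside $C$, the relations $\approx_r$ decrease with $r$ and have fewer than $h$ classes, all frequent. Hence they are eventually equal to their intersection $\approx$. If $a\approx a'$, then $R(a+c)=R(a'+c)$ for \emph{every} word $c$ which avoids the cells of $a$ and $a'$.

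In particular, $R(u)$ does not change if we erase the content of a cell and write an equivalent content in a cell where $u$ is blank. Let $u$ and $u'$ agree on $C$ and have the same numbers $\#\Theta_j$. By moving their contents one at a time to cells where both are blank, we transform them into the same word. Hence $R(u)=R(u')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
The two conditions are necessary by Proposition \ref{prop:easy}. Assume that they hold, and take the core and the cells of Proposition \ref{prop:final}. Let $\LL_b$ be the expansion of $\M^b$ by the restrictions of $\Theta_1,\dots,\Theta_l$. For each added relation of $\A$, put into $\K$ the relation which expresses it in terms of $u|_C$ and the $\#\Theta_j(u)$. Let $\PP$ be the resulting product.

The number $\#\Theta_j(u)$ is the size of any set which selects one position from each cell whose content is in $\Theta_j$. So the relations of $\A$ are definable in $\PP$ without parameters. Conversely, the relations of $\PP$ are definable without parameters in $(\A,\Theta_1,\dots,\Theta_l)$, and each $\Theta_j$ is definable in $\A$ from one of its members. Hence $\PP$ presents $\A$.

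It remains to reduce the theory of $(\A,\Theta_1,\dots,\Theta_l)$ to $FO(\A)$. The $l!$ enumerations of the classes of $\approx$ give finitely many complete theories. Fix a sentence $\sigma$ which distinguishes ours from the others. A sentence $\chi$ belongs to our theory if and only if $\A$ satisfies ``there is a list of representatives of the classes of $\approx$ for which $\sigma\wedge\chi$ holds''.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $FO(\A)$ is not hereditarily undecidable, then $\A$ is order-free by Proposition \ref{prop:undec}, and pointer-free by Proposition \ref{prop:pf}. By Theorem \ref{thm:structure} it is presented by a cellular product with a Turing equivalent theory. The criterion for decidability follows from Proposition \ref{prop:fv}.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Skolem arithmetic}

For positive integers, write $x\sim y$ if $x$ and $y$ have the same number of distinct prime divisors. The structure $(\omega\setminus\{0\};\times,\sim)$ is a one-sorted form of $(\omega;+)^\sim$, in which positions are primes and finite sets are squarefree integers. The alphabet is definably well-ordered, so Theorem \ref{thm:main} applies to all expansions.

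\begin{cor}
Let $R_1,\dots,R_m$ be arbitrary relations on the positive integers. The theory of $(\omega\setminus\{0\};\times,\sim,R_1,\dots,R_m)$ is hereditarily undecidable, unless there are
\begin{enumerate}[$\bullet$]
\item a finite set $C$ of primes,
\item a partition of the other primes into cells of bounded size,
\item a colouring, with finitely many colours, of the non-zero systems of exponents on the cells,
\end{enumerate}
such that each $R_i(\bar x)$ depends only on the exponents in $\bar x$ of the primes of $C$, and on the number of cells of each colour. The theory is decidable if and only if the structure is presented by a cellular product with decidable $FO(\K)$ and computable spectrum.
\end{cor}

This covers every expansion of Skolem arithmetic which defines ``the number of prime divisors of $x$ belongs to $S$'' for some set $S$ which is not ultimately periodic. Indeed, the definition of equicardinality from such a predicate in \cite{Bes13} does not use the order.

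\subsection{Finite sets with equicardinality}

Over two letters, words are finite sets. The local structures are then finite and have finitely many isomorphism types, so the spectrum is always computable. The structure $\K$ is an expansion of $(\omega;+)$ together with a finite part.

\begin{cor}
Every expansion of the algebra of finite sets with equicardinality by finitely many set predicates is hereditarily undecidable, or is presented by a cellular product. In the second case its theory is Turing equivalent to that of the expansion of Presburger arithmetic which describes the predicates in terms of the numbers of cells of each colour.
\end{cor}

\subsection{Comparing letters at different positions}

Call the core and the cells the \emph{parts} of a cellular product. The following statement limits the extensions of the kind sought in \cite{Bes08}.

\begin{cor}
Assume that $\A$ satisfies one of the hypotheses of Theorem \ref{thm:main} and has a decidable theory. If two positions lie in different parts, then every definable relation between the letters at these positions is a finite union of Cartesian products.
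\end{cor}

\begin{proof}
By Proposition \ref{prop:fv}, a letter in a cell matters only through the truth values of finitely many local formulas. At least one of the two positions lies in a cell, and that cell does not contain the other.
\end{proof}

\begin{exa}
Let $\M=(\omega;P_0)$, and let $\Gamma$ be any graph on the positions. Add the relation ``$xy$ is an edge of $\Gamma$ and $u(x)=u(y)$''. The theory is decidable if and only if the components of $\Gamma$ have bounded size. Indeed, hypothesis (b) holds, so decidability forces each edge to lie inside a part. Conversely, take the components as cells. There are finitely many local structures up to isomorphism, all decidable, and Proposition \ref{prop:fv} applies.
\end{exa}

\section{Discussion and conclusion}

In the presence of equicardinality, and under the hypotheses of Theorem \ref{thm:main}, every decidable expansion of a weak power comes from three operations. One can group boundedly many positions, enrich the resulting factors, and enrich the arithmetic of the counts together with finitely many letters. The classification is necessarily relative to the last two operations, since any decidable expansion of the alphabet or of Presburger arithmetic can be used in them.

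Our results concern full first-order theories, which are closed under negation and under quantification over words. They do not restrict syntactic fragments such as those of \cite{Bes08,BDMSS11}. Nor do they cover expansions in which equicardinality is not definable, such as Skolem arithmetic with the order on the primes \cite{Mau97}. Our proof uses counting to define the truncations $R_r$ by a single formula. It would be interesting to know whether the order-free expansions of Skolem arithmetic itself are obtained by iterating cellular products a bounded number of times.

Finally, Example \ref{exa:pointer} shows that over an arbitrary alphabet a letter may encode a position. By Theorem \ref{thm:structure}, the failure of pointer-freeness is the only way in which a decidable expansion can avoid being a cellular product. We leave open the description of the decidable expansions with pointers.

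\end{document}
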